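\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\m}{\mathbf{m}}
\newcommand{\0}{\mathbf{0}'}
\newcommand{\lk}{\le_{\mathit{LK}}}
\newcommand{\lr}{\le_{\mathit{LR}}}
\newcommand{\rest}{{\upharpoonright}}
\DeclareMathOperator{\loss}{loss}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{The computably enumerable $\mathit{LK}$-degrees\\ are not an upper semilattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Andr\'e Nies~\cite{Nies} suggested comparing oracles by their power to compress:
$X\lk Y$ if $K^Y\le K^X+O(1)$, where $K$ is prefix complexity. An equivalent
condition is that every $Y$-random sequence is $X$-random~\cite{KMS}.

It is known that $A\oplus B$ need not be a least upper bound of $A$ and $B$ in this
ordering. George Barmpalias and Angsheng Li~\cite{BarmpaliasLi} left open whether
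two computably enumerable sets always have some least upper bound among the
computably enumerable $\mathit{LK}$-degrees.

We show that the answer is negative. The same example shows that greatest lower
bounds need not exist either. The proof is a finite injury construction, parts of which resemble
the trimming argument from Bruno Bauwens' proof~\cite{Bauwens} of the effective
Fatou lemma.
\end{abstract}

\section*{Introduction}

An oracle can shorten the descriptions of strings, and it can reveal regularities
in a sequence that looks random without it. Andr\'e Nies~\cite{Nies} turned these
two effects into ways of comparing oracles.

\begin{itemize}
\item $X\lk Y$ if $K^Y(x)\le K^X(x)+O(1)$ for all $x$. Here $K^X$ is prefix
  complexity with oracle $X$.
\item $X\lr Y$ if every sequence that is Martin-L\"of random relative to $Y$ is
  also Martin-L\"of random relative to $X$.
\end{itemize}

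Bj\o rn Kjos-Hanssen, Joseph Miller and Reed Solomon~\cite{KMS} proved that these
relations coincide, and we use only the first one. Its equivalence classes are the
\emph{$\mathit{LK}$-degrees}. A degree is called \emph{c.e.}\ if it contains a
computably enumerable set. The least c.e.\ degree consists of the $K$-trivial
sets~\cite{Nies}, and the greatest one is the degree of the halting problem. Many
methods developed for c.e.\ Turing degrees apply to this structure (see Barmpalias,
Lewis and Soskova~\cite{BLS}), but the two structures differ: for instance, the
c.e.\ $\mathit{LK}$-degrees contain no minimal pair~\cite{Barmpalias}.

Do they have least upper bounds? Turing reducibility implies $\lk$, so $A\oplus B$
is an upper bound of $A$ and $B$. Nies~\cite{Nies} noticed that it need not be the
least one. David Diamondstone~\cite{Diamondstone} later showed that any two low
sets have a low c.e.\ upper bound, although their join may compute the halting
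problem. These results rule out only one candidate. George Barmpalias and Angsheng
Li~\cite{BarmpaliasLi} pointed out that no pair of c.e.\ sets was known to lack a
least upper bound in the c.e.\ $\mathit{LK}$-degrees. We construct such a pair.

\begin{theorem}\label{th:main}
There exist c.e.\ sets $A$, $B$ and $C$ such that $A\lk C$ and $B\lk C$, while no
c.e.\ set $D$ satisfies all four inequalities
\[
  A\lk D,\qquad B\lk D,\qquad D\lk A\oplus B,\qquad D\lk C .
\]
\end{theorem}

A least upper bound of $A$ and $B$ would satisfy these inequalities, and so would a
greatest lower bound of $A\oplus B$ and $C$. Hence:

\begin{corollary}\label{cor:main}
The c.e.\ $\mathit{LK}$-degrees, that is, the c.e.\ $\mathit{LR}$-degrees, are
neither an upper nor a lower semilattice.
\end{corollary}

A similar method appears in a different problem. Chris Conidis~\cite{Conidis} proved that
the $\liminf$ of uniformly effectively open sets of small measure can be covered by
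a $\0$-effectively open set of almost the same measure. Bruno Bauwens
(see~\cite{Bauwens} and~\cite{BMSV}) found a short proof, which also gives an
effective Fatou lemma. One takes a tentative piece of the cover and trims it, by
intersecting it with a later set, whenever it sticks out by more than some
tolerance. Two observations make this work. The tolerances are summable, so what is
left untrimmed has small measure. And each trimming uses up a fixed amount of a
bounded resource, so the process stops.

For a c.e.\ set $A$, the inequality $A\lk C$ is a covering statement of the same
kind, with $C$ in the role of $\0$. An argument resembling the first observation makes $C$ an
upper bound (Lemma~\ref{lem:trim}), and a lexicographic one resembling the second shows
that each candidate $D$ is defeated after finitely many steps
(Lemma~\ref{lem:finite}).

Some ingredients are familiar from recursion theory. Lemma~\ref{lem:trim} is a
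form of the cost function argument of Ku\v{c}era and Terwijn~\cite{KT} and
Nies~\cite{Nies}; see also~\cite{Diamondstone}. Two oracles take turns in protecting
a computation, as in the minimal pair construction of Lachlan~\cite{Lachlan} and
Yates~\cite{Yates}. Nested procedures that work with smaller and smaller weights
appear in the decanter method of Downey, Hirschfeldt, Nies and Stephan~\cite{DHNS}.

Section~\ref{sec:trim} fixes the notation and proves the covering lemma. The sets
are constructed in Section~\ref{sec:construction}, and their properties are checked
in Section~\ref{sec:check}.

\section{Trimming and upper bounds}
\label{sec:trim}

We work with semimeasures instead of complexities, and we need to keep track of how
much of the oracle each computation uses. Sets are identified with their
characteristic sequences, and $X\rest v$ is the sequence of bits in positions
$0,\ldots,v-1$.

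\begin{itemize}
\item An \emph{axiom} is a triple $(\sigma,x,q)$, where $\sigma$ is a binary string,
  $x$ is a natural number, and the \emph{weight} $q$ is a positive rational. It is
  \emph{valid for $X$} if $\sigma$ is a prefix of $X$.

\item An \emph{operator} $\Gamma$ is a computably generated list of axioms. Repeated
  entries count as different axioms. By $\Gamma^X(x)$ we denote the total weight of
  its axioms of the form $(\sigma,x,q)$ that are valid for $X$, and we write
  $\|\Gamma^X\|=\sum_x\Gamma^X(x)$.

\item The halting computations of a universal prefix-free oracle machine give an
  operator $\m$ such that $\|\m^X\|\le1$ and $\m^X(x)>0$ for all $X$ and $x$. By
  the relativized coding theorem (see~\cite{DH}), $\m^X(x)$ equals $2^{-K^X(x)}$
  up to a bounded factor, and
  \begin{equation}\label{eq:universal}
    \|\Gamma^X\|<\infty\quad\text{implies}\quad\Gamma^X=O(\m^X).
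  \end{equation}
  In particular, $X\lk Y$ means that $\m^X=O(\m^Y)$.
\end{itemize}

Time is divided into stages. At the beginning of stage $s$, finitely many axioms of
$\m$ are listed, all with $|\sigma|\le s$, and the standard enumeration of the
c.e.\ sets $W_0,W_1,\ldots$ makes one more step. After that we may put numbers into
the sets that we construct. By $X_s$ we denote the state of a c.e.\ set $X$ between
these two parts of the stage. An axiom is \emph{valid for $X$ at stage $s$} if it
has been listed and is valid for $X_s$. The axioms of $\m$ with this property define
a function $\m^X_s$, whose sum is at most~$1$.

An axiom that is valid for $X$ is valid at all large stages. When a new number $a$
enters $X$, it destroys exactly those currently valid axioms that have $|\sigma|>a$,
and they never become valid again. Let
\[
  \loss^X_s(a)=\text{total weight of the axioms of $\m$ with $|\sigma|>a$
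  valid for $X$ at stage $s$}.
\]

So the set of axioms valid for $X$ is the limit of a computable sequence of finite
sets of weight at most $1$. To get $X\lk C$, the oracle $C$ has to enumerate a cover
of this limit that has finite weight. After each change in $X$ it can either trim
its cover or tolerate the excess.

Let $X$ and $C$ be sets that we construct, and suppose that $a$ enters $X$ at stage
$s$. We say that this entry is \emph{followed} if some number $z\le a$ enters $C$ at
stage $s$ or later. Otherwise the entry is \emph{tolerated}.

\begin{lemma}\label{lem:trim}
If the sum of $\loss^X_s(a)$ over all tolerated entries is finite, then $X\lk C$.
\end{lemma}

\begin{proof}
We define an operator $\Gamma$. At each stage $s$, for each axiom $(\sigma,x,q)$ of
$\m$ that is valid for $X$ at this stage, we list its \emph{copy}
$(C_s\rest|\sigma|,x,q)$, unless the same copy of the same axiom was listed before.
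Different copies of one axiom have different strings of equal length, so at most one
of them is valid for $C$. An axiom that is valid for $X$ has such a copy. Hence
$\m^X\le\Gamma^C$.

Now consider an axiom that is not valid for $X$, but has a copy valid for $C$,
listed at stage $s$. The axiom is destroyed at some stage $t\ge s$ by the entry of a
number $a<|\sigma|$, so its weight is counted in $\loss^X_t(a)$. This entry is
tolerated, since otherwise the copy would be destroyed too. Therefore
$\|\Gamma^C\|$ is at most $\|\m^X\|$ plus the sum in the statement, and
\eqref{eq:universal} gives $\m^X=O(\m^C)$.
\end{proof}

\section{The construction}
\label{sec:construction}

We enumerate sets $A$, $B$ and $C$. The sets $A$ and $B$ will be disjoint, so the
set $E=A\cup B$ is Turing equivalent to $A\oplus B$ and can replace it in
Theorem~\ref{th:main}. We also build operators $\alpha$, $\beta$ and
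$\gamma_0,\gamma_1,\ldots$ such that
\begin{equation}\label{eq:finite}
  \|\alpha^A\|<\infty,\qquad \|\beta^B\|<\infty,\qquad
  \|\gamma_e^{W_e}\|<\infty\ \text{ for all $e$}.
\end{equation}
For each $e$ and each integer $c\ge1$ there is a \emph{strategy}. Its goal is that,
for $D=W_e$, at least one of the inequalities
\begin{equation}\label{eq:goal}
\begin{aligned}
  \alpha^A(x)&<c\,\m^D(x), &\qquad \beta^B(x)&<c\,\m^D(x),\\
  \gamma_e^D(x)&<c\,\m^E(x), &\qquad \gamma_e^D(x)&<c\,\m^C(x)
\end{aligned}
\end{equation}
fails for some $x$.

\subsection{Tokens and probes}

Fix $e$ and $c$, and let $D=W_e$. The strategy chooses some numbers and assigns a
weight to each of them. Those that it uses in the axioms of $\alpha$, $\beta$ and
$\gamma_e$ are called \emph{$A$-tokens}, \emph{$B$-tokens} and \emph{probes},
respectively. A set $X$ \emph{covers} a token or a probe $x$ of weight $q$ \emph{at
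stage $s$} if $\m^X_s(x)>q/c$. It covers $x$ \emph{in the limit} if $\m^X(x)>q/c$;
in this case it also does so at all large stages.

Let us first explain the plan informally. If \eqref{eq:goal} holds, then $D$ has to
cover our tokens, and $E$ and $C$ have to cover our probes. We pile up many small
$A$-tokens, and attach a probe to a prefix of $D$ that covers all of them. When $E$
and $C$ cover the probe, we start destroying the pile from the top, in small steps.
The set $D$ cannot afford to keep covering destroyed tokens, so most of the time it
has to change. This returns the weight of the probe to us.

We want $E$ or $C$ to be still covering the probe when this happens. Therefore these
sets never change at the same step: first $E$ changes and covers the probe again,
then $C$ does the same. If $D$ reacts in between, $C$ tolerates the last change in
$A$. By repeating this we can exhaust the weight available to $E$ and $C$.

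The obstacle is that even a small step may destroy a large part of $\m^A$, and $C$
cannot tolerate that. In this case we leave the heavy part in place, and get rid of
the probe by destroying one large $B$-token instead. The pile, which is now heavier
than before, becomes a single element of a pile on the next scale. Since
$\|\m^A\|\le1$, this cannot go on for too many scales.

\subsection{The procedures}

A strategy works in \emph{runs}; a run may be cancelled by a stronger strategy. A
run that starts at stage $t$ uses the parameters
\[
  \varepsilon=2^{-t},\qquad \delta=\varepsilon/c,\qquad
  H=\text{the least integer such that } H\varepsilon\delta^2>2,
\]
and the weights $u_n=\varepsilon H^{n-H}$ for $n=0,\ldots,H$. Thus $H\ge3$,
$u_n=Hu_{n-1}$ and $u_H=\varepsilon$. A number is \emph{fresh} if it exceeds the
current stage and all numbers chosen so far by any strategy. Otherwise it is
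\emph{old}.

The run consists of one call of the procedure $P_H$, defined recursively below. When
a call of $P_n$ finishes, it returns an \emph{$n$-block}. This is a number, the
\emph{marker} of the block, together with $H^n$ $A$-tokens of weight $u_0$ each. In
the instructions, $A$, $B$ and $D$ stand for the current states of these sets.

\medskip\noindent
\textbf{Procedure $P_0$.} Choose fresh numbers $a$ and $x$, and list the axiom
$(A\rest(a+1),x,u_0)$ in $\alpha$. Return the block with marker $a$ and the single
token $x$.

\medskip\noindent
\textbf{Procedure $P_n$ for $n\ge1$.} Choose fresh numbers $a<b$, the \emph{markers}
of this call, and a fresh number $x$, its $B$-token, of weight $u_n$. List the axiom
$(B\rest(b+1),x,u_n)$ in $\beta$. The call has its own stack of $(n-1)$-blocks,
initially empty. To \emph{fill} the stack means to call $P_{n-1}$ and push the
result, as many times as needed to have $H$ blocks. Now repeat the following
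indefinitely: fill the stack, then play a round.

A \emph{round} consists of these steps.
\begin{enumerate}
\item Choose a fresh probe $y$ of weight $\delta u_n$. Let $F$ consist of the
  $B$-token of this call and all $A$-tokens in its stack. Wait for a stage at which
  both $E$ and $C$ cover $y$.

\item If $y$ is not alive (see below), or if the stack is empty, end the round.

\item Let $a'$ be the marker of the top block, and let $s$ be the current stage. If
  $\loss^A_s(a')\ge\delta^2u_n$, go to the exit.

\item Remove the top block and put $a'$ into $A$. Wait until $E$ covers $y$ or $y$
  is not alive. If $y$ is not alive, end the round.

\item Put $a'$ into $C$. Wait until $C$ covers $y$ or $y$ is not alive. Go to
  step~2.
\end{enumerate}
The \emph{exit} breaks off the round and the repetition. Put $b$ into both $B$ and
$C$, and fill the stack once more. Return the $n$-block that has marker $a$ and
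consists of all $A$-tokens in the stack.

\medskip
The probe $y$ is \emph{alive} if some axiom for $y$ in $\gamma_e$ is currently valid
for $D$. Such axioms are listed only during the wait in step~1, by the following
rule.
\begin{quote}
At each stage of this wait, check whether $y$ is not alive and $D$ covers all tokens
in $F$. If so, take the least $v$ such that the axioms of $\m$ with $|\sigma|\le v$
that are currently valid for $D$ suffice to cover all these tokens. List
$(D\rest v,y,\delta u_n)$ in $\gamma_e$.
\end{quote}
The rule has the following consequences.
\begin{itemize}
\item[(a)] At most one axiom for $y$ is valid for $D$. If there is one, then $D$
  covers all tokens in $F$ in the limit.
\item[(b)] If $y$ is not alive at some moment after step~1, then no axiom for $y$ is
  valid for $D$.
\item[(c)] If the wait in step~1 lasts forever and $D$ covers all tokens in $F$ in
  the limit, then some axiom for $y$ is valid for $D$.
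\end{itemize}
For (a) and (b), recall that $D$ is c.e., so a destroyed axiom does not come back.
For (c), choose $v^*$ such that the final axioms with $|\sigma|\le v^*$ suffice to
cover $F$. Once they are listed and $D\rest v^*$ has settled, every new axiom for
$y$ has $v\le v^*$ and stays valid.

\subsection{Combining the strategies}

Arrange the strategies in a computable sequence; earlier ones are \emph{stronger}.
At each stage we first apply the rule above to all runs that are waiting in step~1.
Then we take the strongest strategy that either has no run, or has a run whose
waiting condition holds. This strategy makes a \emph{move}: it starts a new run or
resumes its current one, and executes the instructions until it reaches the next
wait. (Every wait lasts at least until the next stage.) The runs of all weaker
strategies are cancelled and do nothing afterwards.

We will see that $P_H$ never returns, so a move always ends with a wait. Note that
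applying the rule for a probe is not a move and cancels nothing. At most one run
starts at each stage, so the sum of $\varepsilon$ over all runs of all strategies is
at most~$2$. This completes the construction.

\section{Verification}
\label{sec:check}

\subsection{What is preserved}

We say that a run \emph{holds} the markers of its unfinished calls, the markers of
the blocks in their stacks, and, during steps~4 and~5, the marker $a'$. When a call
returns, the markers of the blocks in its stack are no longer held.

\begin{lemma}\label{lem:old}
Consider some moment during a move of a run, and a number $z$ that is old at this
moment. Suppose that $z$ later enters $A$, $B$ or $C$. Then either it is put there
by the same run, which holds $z$ at the moment considered, or it is put there by a
stronger strategy. In the second case $z$ is smaller than all markers of the run,
and the run is cancelled.
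\end{lemma}

\begin{proof}
A run enumerates only markers that it holds, and it acquires markers only by
choosing fresh numbers. The runs of weaker strategies are cancelled by the move, and
runs that start later use only fresh markers. If $z$ is an old marker of a stronger
strategy, it was chosen before our run started, because any later move of that
strategy would have cancelled the run.
\end{proof}

Consider a run that is not cancelled. By the lemma, no old number is enumerated
while the run is waiting. Furthermore, a call does nothing until its subcall
returns, and it removes blocks only from the top of its stack. So we get:
\begin{quote}\itshape
As long as a block stays in the stack of an unfinished call, no number that was old
when this block was returned can enter $A$.
\end{quote}
Applying this to the successive blocks that contain a given $A$-token, we see that
its axiom stays valid until one of these blocks is removed in step~4. At that moment
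the axiom is destroyed, because the marker of a block is not larger than the marker
of any $0$-block inside it. In the same way, the axiom for the $B$-token of a call
stays valid until the exit of this call, and is destroyed there.

\begin{lemma}\label{lem:turns}
Whenever step~3 is executed, both $E$ and $C$ cover the probe. Whenever a round ends
in step~2 or~4, at least one of them covers the probe.
\end{lemma}

\begin{proof}
Both sets cover $y$ at the end of step~1. Suppose that they both do when step~4
begins, at stage $s$. The axioms involved have $|\sigma|\le s$, and numbers up to
$s$ are old. Step~4 does not change $C$, so $C$ still covers $y$ when the wait of
this step ends. If the round continues, then $E$ covers $y$ at this stage, and for
the same reason it keeps doing so throughout step~5. When we come back to step~2,
either $C$ covers $y$ as well, or $y$ is not alive and the round ends.
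\end{proof}

\subsection{A run gets stuck}

First we show that the exit cannot be reached on all scales.

\begin{lemma}\label{lem:noreturn}
The call of $P_H$ never returns.
\end{lemma}

\begin{proof}
Let $\rho_0=0$ and $\rho_n=(1-1/H)\rho_{n-1}+\delta^2$. We prove by induction that
an $n$-block with marker $a$, returned at stage $s$, has a \emph{load}: a set of
axioms of $\m$ that are valid for $A$ at this moment, satisfy $a<|\sigma|\le s$, and
have total weight at least $\rho_nu_n$. For $n=0$ the empty set will do.

Let $n\ge1$. Suppose that the call went to the exit at stage $s'$, when the top
block had marker $a'$. The axioms counted in $\loss^A_{s'}(a')$ have weight at least
$\delta^2u_n$ and satisfy $a'<|\sigma|\le s'$. They remain valid until the call
returns, since it removes no more blocks and its subcalls use fresh markers. Add to
them the loads of the other $H-1$ blocks of the final stack. These loads are still
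valid, because the blocks have stayed in the stack.

All these sets are disjoint. Indeed, the marker of a block exceeds the stage at
which the block below it was returned, and the blocks pushed during the exit have
markers larger than $s'$. So the sets use disjoint ranges of $|\sigma|$, and all
ranges lie above $a$. The total weight is at least
\[
  \delta^2u_n+(H-1)\rho_{n-1}u_{n-1}=\rho_nu_n .
\]

It remains to compute
\[
  \rho_Hu_H=H\delta^2\bigl(1-(1-1/H)^H\bigr)\varepsilon\ge H\delta^2\varepsilon/2>1 .
\]
The axioms of $\m$ that are valid for one oracle have total weight at most $1$, so
an $H$-block cannot exist.
\end{proof}

Next we show that a call cannot play infinitely many rounds. Each round uses up a
fixed amount of $\m^E+\m^C$. A later round may give this amount back, but only by
going deeper into the stack.

\begin{lemma}\label{lem:finite}
Every run makes only finitely many moves.
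\end{lemma}

\begin{proof}
We may assume that the run is never cancelled. We show by induction on $n$ that each
call of $P_n$, together with its subcalls, executes finitely many instructions. This
is clear for $n=0$. For $n\ge1$, a round contains at most $2H+1$ waits, and filling
the stack takes at most $H$ subcalls. So it suffices to bound the number of rounds
that the call plays before its exit.

Imagine shelves numbered $0,\ldots,H$. When a round ends with $h$ blocks in the
stack, we put its probe on shelf $h$. Whenever the number of blocks drops below $h$,
we empty shelf $h$.

Until the exit, every probe on a shelf is covered by $E$ or by $C$. By
Lemma~\ref{lem:turns} this holds at the stage $s$ when the probe is put on shelf
$h$. By Lemma~\ref{lem:old}, the only numbers up to $s$ that can be enumerated
between this moment and the exit are the markers of the $h$ blocks then in the
stack. If one of these blocks is removed, shelf $h$ is emptied.

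The probes are different numbers, and each of them takes more than $\delta u_n/c$
from $\m^E_s$ or from $\m^C_s$. Hence the shelves never contain more than
$2c/(\delta u_n)$ probes. Let $k_h$ be the number of probes on shelf $h$. A round
that ends with $h$ blocks leaves $k_0,\ldots,k_{h-1}$ unchanged and increases $k_h$
by~$1$. So every round increases the vector $(k_0,\ldots,k_H)$ in the lexicographic
order. This vector has only finitely many possible values.
\end{proof}

\subsection{The cost of a run}

The next lemma applies to all runs, including those that are cancelled. It refers to
the final sets $A$, $B$, $C$ and $D$.

\begin{lemma}\label{lem:cost}
A run with parameter $\varepsilon$ contributes
\begin{itemize}
\item[\textup{(i)}] at most $\varepsilon$ to $\|\alpha^A\|$ and at most
  $2\varepsilon$ to $\|\beta^B\|$;
\item[\textup{(ii)}] at most $2\varepsilon$ to $\|\gamma_e^D\|$;
\item[\textup{(iii)}] at most $\varepsilon$ to the sum of $\loss^A_s(a')$ over the
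  tolerated entries into $A$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Look at the run after its last move. The axioms for $A$-tokens in removed blocks
have been destroyed. The other $A$-tokens are in the stacks of unfinished calls. A
call of $P_n$ has at most $H$ blocks in its stack, and at most $H-1$ while a subcall
is in progress. By induction, the call and its unfinished subcalls together have at
most $H^n$ such tokens. This gives the bound $H^Hu_0=\varepsilon$.

The axiom for a $B$-token can be valid only if its call has not reached the exit.
There is at most one such call for each $n$, and $u_1+\ldots+u_H\le2\varepsilon$.

(ii) No subcalls are made during a round, so at most one round of the run is left
unfinished. By (a), its probe contributes at most $\delta u_n\le\varepsilon$. By
(b), a round that ends because its probe is not alive contributes nothing.

Each of the other rounds either ends with an empty stack or leads to the exit. In
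the first case let $G$ be the set of all $A$-tokens in $F$; they were all removed
during this round. In the second case let $G$ consist of the $B$-token of the call.
For a round of $P_n$, the total weight of $G$ is $u_n$ in both cases. The sets $G$
of different rounds are disjoint, because an $A$-token is removed at most once and a
call has at most one exit.

If the probe of such a round has an axiom valid for $D$, then (a) gives
$\sum_{x\in G}\m^D(x)>u_n/c$. The probe contributes $\delta u_n$, which is less than
$\delta c$ times this sum. All these probes together contribute at most
$\delta c\,\|\m^D\|\le\varepsilon$.

(iii) Suppose that a round of $P_n$ with probe $y$ puts $a'$ into $A$ at stage $s$,
and that this entry is tolerated. By step~3 we have $\loss^A_s(a')<\delta^2u_n$, and
by Lemma~\ref{lem:turns} the set $C$ covers $y$ at stage $s$.

Every marker that the run holds after this move was chosen no later than $a'$, so it
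is at most $a'$. By Lemma~\ref{lem:old}, any number up to $s$ that enters $C$ from
now on is therefore at most $a'$. Since the entry is tolerated, there is no such
number. Hence $C$ covers $y$ in the limit, and
\[
  \loss^A_s(a')<\delta\cdot\delta u_n<\delta c\,\m^C(y)=\varepsilon\,\m^C(y).
\]
Only the last entry of a round can be tolerated, since the others are followed in
step~5. So different tolerated entries have different probes, and the sum of their
losses is at most $\varepsilon\|\m^C\|\le\varepsilon$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

The sets $A$, $B$ and $C$ are c.e., and $A$ and $B$ are disjoint because they
receive different markers. Summing the bounds of Lemma~\ref{lem:cost} over all runs,
we obtain \eqref{eq:finite}, and we see that the tolerated entries into $A$ have
finite total loss. Every entry into $B$ is followed at once. By
Lemma~\ref{lem:trim}, $A\lk C$ and $B\lk C$.

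By induction on the priority, each strategy moves only finitely often. Indeed, after
the last move of the stronger strategies it starts a run that is never cancelled,
and Lemma~\ref{lem:finite} applies. By Lemma~\ref{lem:noreturn}, this last run stays
forever at one of the waits, and the waiting condition is false at all later stages.

Now suppose that $D=W_e$ satisfies the four inequalities of Theorem~\ref{th:main}.
From \eqref{eq:universal} and \eqref{eq:finite} we get
\[
  \alpha^A=O(\m^D),\qquad \beta^B=O(\m^D),\qquad
  \gamma_e^D=O(\m^E),\qquad \gamma_e^D=O(\m^C).
\]
All values of $\m$ are positive, so for some $c$ the inequalities \eqref{eq:goal}
hold for every $x$. Consider the last run of the strategy for $e$ and $c$, and let
$y$ be the probe of the round in which it is stuck. We claim that some axiom for $y$
is valid for $D$.

\begin{itemize}
\item If the run waits in step~1, the axioms for all tokens in $F$ stay valid
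  forever. By the first line of \eqref{eq:goal}, $D$ covers these tokens in the
  limit, and the claim follows from (c).
\item If the run waits in step~4 or~5, then $y$ is alive at all later stages. Only
  finitely many axioms for $y$ were listed, so one of them is never destroyed.
\end{itemize}

By the second line of \eqref{eq:goal}, both $E$ and $C$ cover $y$ in the limit, and
hence at all large stages. But this satisfies the waiting condition of each of the
three steps, a contradiction. Theorem~\ref{th:main} and Corollary~\ref{cor:main}
follow.\qed

\medskip
Two questions are not answered by this argument. Property (b) depends on $D$ being
c.e., so we do not know whether our sets $A$ and $B$ have a least upper bound among
all $\mathit{LK}$-degrees. Barmpalias and Li~\cite{BarmpaliasLi} also noted that no
two incomparable c.e.\ $\mathit{LK}$-degrees are known to have a least upper bound
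in the c.e.\ $\mathit{LK}$-degrees, and we do not decide whether such a pair exists.

\end{document}
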